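\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[thm]{}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\simq}{\sim_{\q}}
\newcommand{\SP}{\mathbf{SP}}
\newcommand{\PCY}{\mathbf{PCY}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}

\begin{document}

\title{Moduli of polarized Calabi-Yau pairs by counting components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A one-parameter family of Calabi-Yau varieties usually has many
Calabi-Yau limits. One can single out a limit by choosing an effective
ample divisor $H$ and degenerating the stable pairs $(X,\epsilon H)$ for
small $\epsilon>0$. This method goes back to the work of Alexeev on Abelian
varieties \cite{Ale02} and of Hacking on plane curves \cite{Hac04}. It
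gives a compact moduli space provided that the same $\epsilon$ is small
enough for all degenerations.

Koll\'ar and Xu showed that such an $\epsilon$ exists for each irreducible
component of the moduli space $\PCY$ of polarized Calabi-Yau pairs, whose
definition is recalled in Paragraph~\ref{pcy.say}. We give a simpler proof
of their theorem.

\begin{thm}[Koll\'ar--Xu \cite{KX20}]\label{main.thm}
Over a field $k$ of characteristic $0$, every irreducible component of
$\PCY$ is projective.
\end{thm}

The proof in \cite{KX20} constructs a complete family over a higher
dimensional base. It uses weak semistable reduction \cite{AK00}, a minimal
model program with scaling and then a canonical model \cite{HX13}, the
preservation of local stability in both steps \cite{KNX18}, and gluing
theory \cite{Kol13} for non-normal fibers. Birkar later proved the stronger
result that fixing the dimension and the degree already gives a projective
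moduli space; see \cite[Cor.1.8]{Bir23} and \cite[Thm.1.14]{Bir22}. His
proof combines the boundedness of stable pairs with a bound for log
canonical thresholds, which rests on effective birationality and on the
boundedness of Fano varieties. We do not reprove that stronger result. The
wall-crossing theorems of \cite{ABIP23, MZ23} are also close to our topic,
but they assume that the log canonical class is big, and this fails at
$\epsilon=0$.

Here we deduce Theorem~\ref{main.thm} from the moduli theory of stable
pairs with \emph{fixed} coefficients. The deduction consists of a degree
computation and a count of irreducible components in one-parameter
families. It involves no further minimal model program, semistable
reduction or gluing, and it treats normal and non-normal pairs together.

\begin{say}[Stable pairs and their moduli]\label{sp.say}
We follow \cite{Kol23}. A pair $(X,B)$ is \emph{stable} if it is projective
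and semi-log-canonical (slc) and $K_X+B$ is ample. In particular, $X$ is
reduced, $S_2$ and at worst nodal in codimension 1, and it is smooth at the
generic points of $B$. As usual, $X$ is geometrically connected and the
boundary is marked: an expression $B=\sum a_iD_i$, with effective
$\z$-divisors $D_i$ and rational \emph{coefficients} $a_i>0$, is part of
the data. A \emph{stable family} over a normal base $S$ is a flat,
projective family $(X,B)\to S$ of stable pairs for which $K_{X/S}+B$ is
$\q$-Cartier.

By a \emph{curve germ} we mean $T=\spec {\mathcal O}_{C,0}$, where $0$ is a
closed point of a smooth curve $C$ over $\bar k$. We write $F$ for its
function field and $t$ for a uniformizer. A \emph{base change} replaces $C$
by a finite cover.

We use the following standard facts.
\begin{enumerate}
\item[(S1)] Stable pairs with fixed coefficients, dimension $n$ and volume
$(K_X+B)^n=v$ form a proper Deligne-Mumford stack with a projective coarse
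moduli space. We denote the disjoint union of these spaces by $\SP$.
\item[(S2)] After a base change, a stable pair over $F$ extends to a stable
family over $T$. The extension is unique.
\item[(S3)] Given the coefficients, $n$ and $v$, there is an integer $N>0$
such that $N(K_X+B)$ is Cartier for all stable pairs with these invariants.
\item[(S4)] If $(X,B)\to T$ is a stable family, then $(X,B+X_0)$ is slc.
\end{enumerate}
For (S1), which includes the boundedness theorem of \cite{Ale94, HMX18} and
the projectivity theorem of \cite{Fuj18, KP17}, see
\cite[Thms.4.1, 4.8 and 8.2]{Kol23}. Facts (S2) and (S3) are consequences
of it. The first is the valuative criterion, and the second holds because
all the pairs in question are fibers of one stable family over a base of
finite type. Fact (S4) is inversion of adjunction \cite[Cor.4.55]{Kol23}.
\end{say}

\begin{say}[The space $\PCY$]\label{pcy.say}
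We recall the definitions of \cite{KX20}. Fix a rational number $c>0$. A
\emph{polarized Calabi-Yau pair} is a triple $(X,\Delta=cD,H)$, where $X$
is projective, $D$ and $H$ are effective $\z$-divisors, $K_X+\Delta\simq 0$,
$H$ is $\q$-Cartier and ample, and $(X,\Delta+\epsilon H)$ is slc for
$0<\epsilon\ll 1$. In a family of these over $S$, both $K_{X/S}+\Delta$ and
$H$ are required to be $\q$-Cartier.

For rational $0<\epsilon<1$, the triples for which $(X,\Delta+\epsilon H)$
is slc are parametrized by a subspace $\PCY_\epsilon\subset\SP$; we only
need that it is locally closed. For $\delta<\epsilon$, lowering the
coefficient of $H$ identifies $\PCY_\epsilon$ with an open subspace of
$\PCY_\delta$. The space $\PCY$ is the increasing union of the
$\PCY_\epsilon$. It is separated since each of them is.

Let $T$ be a curve germ and $(X_F,\Delta_F,H_F)$ a polarized Calabi-Yau
pair over $F$. Its \emph{$\epsilon$-model} is a stable family
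$(X,\Delta+\epsilon H)\to T$ with generic fiber
$(X_F,\Delta_F+\epsilon H_F)$. We call the model \emph{Calabi-Yau} if
$K_{X/T}+\Delta\simq 0$. In that case $H$ is $\q$-Cartier and ample. Thus a
Calabi-Yau $\epsilon$-model is a family of polarized Calabi-Yau pairs, and
it is also the $\delta$-model for every $0<\delta<\epsilon$.
\end{say}

\begin{say}[Why finitely many values of $\epsilon$ suffice]
The difficulty, pointed out in \cite{KX20}, is that the boundedness of
stable pairs gives no control as $\epsilon\to 0$. The closure of
$\PCY_\epsilon$ in $\SP$ may contain pairs that are not Calabi-Yau, and a
priori this could persist for every $\epsilon$.

Curves suggest a way to measure progress. Let $H$ consist of two points on
an elliptic curve $E$, and let the points collide. For $\epsilon>\frac12$
the stable limit is $E$ with a rational tail. The canonical class is
negative on the tail, and the tail disappears when $\epsilon\leq\frac12$,
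as in Hassett's theory of weighted pointed curves \cite{Has03}.

Lemma~\ref{drop.lem} shows that this pattern is general. If an
$\epsilon$-model is not Calabi-Yau, then the number of components of the
central fiber drops once $\epsilon$ is lowered by an explicit factor. The
factor depends only on the Cartier index and the volume for the \emph{old}
value of $\epsilon$, so (S3) makes it uniform. Since the number of
components is bounded at the start, a bounded number of steps is enough.
\end{say}

\begin{say}[Proof of Theorem~\ref{main.thm}]
Let $\M$ be an irreducible component of $\PCY$ and set
$\M_\epsilon:=\M\cap\PCY_\epsilon$. Choose $\epsilon_1$ such that
$\M_{\epsilon_1}\neq\emptyset$. The dimension $n$ and the degree $d=(H^n)$
are constant on $\M_{\epsilon_1}$.

Given $\epsilon_i$, let $N_i$ be as in (S3) for the coefficients
$(c,\epsilon_i)$, dimension $n$ and volume $\epsilon_i^nd$. We may assume
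that $N_ic\in\z$. Put
$$
e_i:=N_i^n\epsilon_i^nd\in\z_{>0}
\quad\mbox{and}\quad
\epsilon_{i+1}:=\frac{\epsilon_i}{e_i+2}.
$$
Set $q:=e_1$ and $\epsilon:=\epsilon_q$. The closure $\overline{\M}_\epsilon$
of $\M_\epsilon$ in $\SP$ is projective by (S1). We claim that
$\overline{\M}_\epsilon=\M_\epsilon$.

Let $z$ be a $\bar k$-point of $\overline{\M}_\epsilon$. Since
$\M_{\epsilon_1}$ is open and dense in $\overline{\M}_\epsilon$, there is a
curve germ $\phi:T\to\overline{\M}_\epsilon$ that sends $0$ to $z$ and the
generic point into $\M_{\epsilon_1}$. After a base change, the generic
point is represented by a polarized Calabi-Yau pair over $F$, and by (S2)
this pair has an $\epsilon_i$-model $X^i$ for $i=1,\dots,q+1$.

The central fiber of $X^1$ has degree $q$ with respect to an ample Cartier
divisor, so it has at most $q$ irreducible components. If none of
$X^1,\dots,X^q$ were Calabi-Yau, then $q$ applications of
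Lemma~\ref{drop.lem} would show that the central fiber of $X^{q+1}$ is
empty. So one of them is Calabi-Yau, and it is then also the
$\epsilon$-model. Its moduli map $T\to\PCY_\epsilon$ equals $\phi$ because
$\SP$ is separated. As $\M_\epsilon$ is closed in $\PCY_\epsilon$, we get
that $z\in\M_\epsilon$, which proves the claim.

Thus $\M_\epsilon$ is a nonempty, open and projective subspace of the
separated, irreducible space $\M$. Hence $\M=\M_\epsilon$. \qed
\end{say}

\begin{lem}\label{drop.lem}
Let $(X,\Delta+\epsilon H)\to T$ and $(X',\Delta'+\delta H')\to T$ be the
$\epsilon$-model and the $\delta$-model of an $n$-dimensional polarized
Calabi-Yau pair over $F$. Set $L:=K_{X/T}+\Delta+\epsilon H$. Let $N>0$ be
an integer such that $Nc\in\z$ and $NL|_{X_0}$ is Cartier, and set
$e:=(NL|_{X_0})^n$.

If the model $X$ is not Calabi-Yau and $\delta<\epsilon/(e+1)$, then $X'_0$
has fewer irreducible components than $X_0$.
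\end{lem}

\begin{proof}
The divisors $K_{X/T}$, $D$ and $H$ need not be $\q$-Cartier, so we work on
the open set $U\subset X$ where all three are Cartier. At a codimension 1
point of a fiber, the fiber is either regular, or it has a node that lies on
neither $D$ nor $H$. Hence $X\setminus U$ has codimension $\geq 2$ in each
fiber. Note also that $X$ is $S_2$, and that $t$ is a uniformizer at every
generic point of $X_0$.

\medskip
\emph{Step 1. There is a component $Z\subset X_0$ on which
$K_{X/T}+\Delta+\delta H$ has negative degree.}

For some $r>0$, the line bundle ${\mathcal O}_U\bigl(-r(K_{X/T}+\Delta)\bigr)$
has a nowhere zero section $u$ over the generic fiber. Multiply $u$ by a
power of $t$ so that the minimum of its orders along the components of
$X_0$ is $0$. Then $u$ is regular on $U$. It vanishes along some component
of $X_0$, since otherwise $K_{X/T}+\Delta\simq 0$.

The fiber $X_0$ is connected and $S_2$, so it is connected in codimension 1
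\cite{Har62}. We can therefore find two components $Z$ and $W$ of $X_0$ that
meet in codimension 1, such that $u$ vanishes along $W$ but not along $Z$.
Thus $u|_{Z\cap U}$ is a nonzero section that vanishes along a divisor.

Let $\bar Z$ be the normalization of $Z$. The preimage of $U$ in $\bar Z$
has complement of codimension $\geq 2$, so a Cartier divisor class $G$ on
$U$ determines a Weil divisor class $G_{\bar Z}$ on $\bar Z$. Set
$$
\deg_Z G:=\bigl(G_{\bar Z}\cdot L^{n-1}\bigr)\in N^{1-n}\z,
$$
and extend this linearly to $\q$-divisors. As $L$ is ample, nonzero
effective divisors on $\bar Z$ have positive degree. So the section $u$
shows that $\deg_Z(K_{X/T}+\Delta)<0$. Since $N(K_{X/T}+\Delta)$ is Cartier
on $U$, we get
$$
\deg_Z(K_{X/T}+\Delta)\leq -N^{-n},
\quad\mbox{while}\quad
\deg_Z L=(L^n\cdot Z)\leq eN^{-n}.
$$
With $\theta:=\delta/\epsilon<1/(e+1)$, this gives
\begin{equation}\label{neg.eq}
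\begin{aligned}
\deg_Z(K_{X/T}+\Delta+\delta H)
&=(1-\theta)\deg_Z(K_{X/T}+\Delta)+\theta\deg_Z L\\
&\leq \bigl(\theta(e+1)-1\bigr)N^{-n}<0.
\end{aligned}
\end{equation}

\medskip
\emph{Step 2. Comparison of the log canonical rings.}

Set $L':=K_{X'/T}+\Delta'+\delta H'$ and
$$
A:=\bigoplus_m H^0(X,mL),\qquad A':=\bigoplus_m H^0(X',mL'),
$$
where $m\geq 0$ runs through the multiples of one sufficiently divisible
integer. Tensoring with $F$ gives the corresponding rings $A_F$ and $A'_F$
of the generic fiber. Their elements are rational pluricanonical forms on
$X_F$, and $A'_F\subset A_F$ since $\delta<\epsilon$. We claim that
\begin{equation}\label{ring.eq}
A'=A\cap A'_F.
\end{equation}

For $s\in A_F$ of degree $m$, consider the rational $m$-canonical form
$\tilde s:=s\otimes(dt/t)^{\otimes m}$ on the total space. Call $s$
\emph{logarithmic} if $\tilde s$ has a pole of order at most $m$ along
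every prime divisor lying over $0\in T$, on every normal $Y$ that is proper
and birational over $X$. Using $X'$ instead of $X$ gives the same notion,
since the two are birational and proper over $T$.

If $s\in A$, then $\tilde s$ is a section of
$m(K_X+\Delta+\epsilon H+X_0)$. Write the pull-back of this divisor to $Y$
as $m(K_Y+B_Y)$. By (S4) the coefficients of $B_Y$ are at most 1, so $s$ is
logarithmic. Conversely, a logarithmic $s\in A_F$ is regular, as a section
of $mL$, both on $X_F$ and at the generic points of $X_0$. Hence $s\in A$,
because $X$ is $S_2$.

So the homogeneous elements of $A$ are exactly the logarithmic elements of
$A_F$. In the same way, those of $A'$ are the logarithmic elements of
$A'_F$. This proves \eqref{ring.eq}.

\medskip
\emph{Step 3. Counting the components.}

Let $Z=Z_1,Z_2,\dots,Z_\ell$ be the irreducible components of $X_0$. By
\eqref{ring.eq} we have restriction maps
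$$
A'\subset A\longrightarrow\bigoplus_m H^0(Z_j,mL|_{Z_j}).
$$
Their targets are integral domains, so their kernels $P_j\subset A'$ are
homogeneous prime ideals. Since $X_0$ is reduced,
$$
P_1\cap\dots\cap P_\ell=A'\cap tA=tA',
$$
where the last equality follows from \eqref{ring.eq}. As $L'$ is ample,
$X'=\proj A'$, and therefore
$$
X'_0=V_+(P_1)\cup\dots\cup V_+(P_\ell).
$$
Each $V_+(P_j)$ is irreducible or empty, so it remains to show that
$V_+(P_1)$ is empty.

Let $s\in A'$ have degree $m>0$. As a rational section of
$m(K_{X/T}+\Delta+\delta H)$ on $U$, it is regular on the generic fiber
because $s\in A'_F$, and at the generic points of $X_0$ because $s\in A$.
So it is regular on $U$, and \eqref{neg.eq} forces it to vanish along
$Z_1$. Thus $P_1$ contains every element of positive degree, and
$V_+(P_1)=\emptyset$.
\end{proof}

The ingredients of the lemma have classical sources. The choice of $Z$ in
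Step~1 is the argument behind Zariski's lemma on fibered surfaces. Step~2
is the birational invariance of log pluricanonical forms, which also
underlies the uniqueness of stable limits \cite[Sec.2.4]{Kol23} and the
weight functions of \cite{MN15}.

The convention that pairs are connected is harmless. To allow disconnected
pairs, make a base change after which the connected components of $X_F$ are
geometrically connected, and rescale $u$ separately on each connected
component of $X$. Nothing else changes.

\end{document}
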